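\documentclass[twoside]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\lra}{\longrightarrow}
\newcommand{\BB}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\length}{length}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\Diamond$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Index Theorem on a Hypersurface Singularity]
{A Short Proof of the Index Theorem for Modules on a Hypersurface Singularity}
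\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz and van Straten showed that Hochster's Theta pairing of two modules
on an isolated hypersurface singularity is the linking number of their Chern
characters, and that it vanishes in an odd number of variables. We derive this
from the formal properties of the Chern character and two computations with
$2\times 2$ matrices, without appeal to higher $K$-theory, Hochschild homology
or a Riemann--Roch theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Two cycles in a sphere link as often as two chains bounding them meet in the
ball. This is why an intersection multiplicity in $\C^{n+1}$ can be read off
on a small sphere. J.~Steenbrink conjectured that the Theta pairing, introduced
by M.~Hochster \cite{hochster} for modules on a hypersurface $f=0$, is also a
linking number, with the two cycles first separated by moving them to different
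levels of $f$. R.-O.~Buchweitz and D.~van Straten \cite{bvs} proved this, together
with the vanishing in an odd number of variables predicted by H.~Dao
\cite{dao}. In this paper we prove their theorem by intersecting in the ball.
If $(A,B)$ is a matrix factorisation of a module, then $A$ supplies the cycle,
and a small multiple of the adjoint of $B$ moves it to a nearby level.

The proof in \cite{bvs} uses Quillen's localization sequence, Nenashev's
description of $K_1$ and Sherman's formula for the boundary map. It then
compares algebraic with topological $K^1$ and applies the differentiable
Riemann--Roch theorem. M.~Walker's algebraic version \cite{walker}, which gives
the vanishing in positive characteristic, uses $K_2$ and \'etale $K$-theory.
The graded case is treated in \cite{mpsw}. The Riemann--Roch formula of
A.~Polishchuk and A.~Vaintrob \cite{pv2}, proved with Hochschild homology of
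DG-categories, gives the vanishing and expresses the pairing as a residue.
M.~Brown and Walker \cite{bw} connect that residue with the cohomology of the
Milnor fibre through the higher residue pairing.

Closest to our argument is the work of M.~Shoemaker \cite{sh1}, \cite{sh2},
which extends a construction of Brown \cite{brown}. For factorisations on a
smooth quasi-projective variety, he computes the Euler pairing by tensoring
factorisations of opposite potentials and multiplying their classes in relative
topological $K$-theory. We follow the same plan. His formula rests on the
Riemann--Roch theorem of Baum, Fulton and MacPherson, which he extends to
periodic complexes, and is expressed by a product on critical cohomology that is
defined with a gradient flow.

What we contribute is that, for an analytic germ, two elementary steps carry
this plan all the way to the linking form. First, a path in $GL_2(\C)$ splices
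a periodic complex into a bounded one, whose index is found by induction on the
length of its homology. Second, for a suitable metric the operator
$A-tB^{\dagger}$, which we borrow from \cite[Section 4]{bvs}, is near the link
the diagonal matrix with entries $f-t$ and $1-t\bar f$, so that the displaced
cycle can be read off. Theorem \ref{index} below is a local analytic counterpart
of the periodic Riemann--Roch theorem of \cite[Section 4]{sh2}; see \cite{pv1}
and \cite{chiodo} for earlier work on Chern characters of periodic complexes.
We have not compared our splicing argument with the proof of
\cite[Proposition 4.7]{sh2}, and claim no priority for it. No result of the
papers just discussed is used in our proof.

Section 1 collects the standard facts that we quote, and Section 2 states the
theorem. In Section 3 the Theta pairing is written as the Euler characteristic
of a periodic complex on $\C^{n+1}$, which Section 4 identifies with a
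topological index. In Section 5 this index is recognized as the linking number.

\section{Preliminaries}

{\bf The link.}
Let $f\in P:=\C\{x_0,\ldots,x_n\}$, $f(0)=0$, define an isolated singularity.
Let $\BB\subset\C^{n+1}$ be a closed ball about $0$, with boundary
$S=S^{2n+1}$. We take it so small that $f$ and the matrices chosen below are
holomorphic near $\BB$, that $f$ has no critical point in $\BB\setminus\{0\}$,
and that $f^{-1}(0)$ is transverse to $S$ and to all smaller concentric spheres.
The {\em link} $L:=S\cap f^{-1}(0)$ is a closed oriented manifold of dimension
$2n-1$, and it is $(n-2)$-connected \cite[Theorem 5.2]{milnor}.
As $0$ is a regular value of $f|_S$, for a small closed disc $\Delta$ about $0$
we have a tube
\[ W:=S\cap f^{-1}(\Delta)\cong L\times\Delta\,,\]
on which $f$ is the second projection. For $t$ in the interior of $\Delta$ we
put $L_t:=L\times\{t\}$ and write $\tau_t\in H^2(\Delta,\Delta\setminus\{t\})$
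for the orientation class. Cohomology has rational coefficients, and
$\int:H^*(\BB,S)\lra\Q$ evaluates the component of degree $2n+2$ on the
fundamental class.
\medskip

{\bf Modules and matrix factorisations.}
All modules are finitely generated. By the depth lemma, a module $M$ over
$R:=P/(f)$ fits into an exact sequence
\begin{equation}\label{syz}
0\lra M'\lra R^{r_{k-1}}\lra\cdots\lra R^{r_0}\lra M\lra 0
\end{equation}
with $M'$ maximal Cohen-Macaulay or zero. By Eisenbud \cite{eisenbud}, a maximal
Cohen-Macaulay module is the cokernel of a $p\times p$ matrix $A$ over $P$ that
belongs to a {\em matrix factorisation} $AB=BA=f\cdot I$, and it is resolved
over $R$ by
\begin{equation}\label{res}
\cdots\lra R^p\stackrel{A}{\lra}R^p\stackrel{B}{\lra}R^p\stackrel{A}{\lra}R^p\,.
\end{equation}
Free modules are allowed: $R$ corresponds to $(f,1)$. So the modules
$\Tor^R_i(M,N)$ are $2$-periodic for large $i$. They are then of finite length,
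the singularity being isolated, and {\em Hochster's Theta pairing} is
\[\theta(M,N):=\length\Tor^R_{2i}(M,N)-\length\Tor^R_{2i+1}(M,N),\qquad i\gg 0\,.\]

We write $E=(a,b)$ for a $\Z/2$-graded module or vector bundle $E_0\oplus E_1$
with an odd endomorphism $d$, whose components are $a:E_1\to E_0$ and
$b:E_0\to E_1$. If $d^2=0$, then $E$ is a {\em periodic complex}. The tensor
product $E\otimes F$ carries the endomorphism
$d_E\otimes 1+\varepsilon\otimes d_F$, where $\varepsilon=(-1)^i$ on $E_i$. Its
square is $d_E^2\otimes 1+1\otimes d_F^2$.

Two familiar remarks will be used repeatedly.
\begin{enumerate}[\rm(a)]
\item If $d$ is a holomorphic matrix with $d^2=g\cdot I$, then
$d\,(\partial d)+(\partial d)\,d=\partial g\cdot I$ for each partial derivative
$\partial$.
\item If a periodic complex $(a,b)$ of vector bundles has exact fibres, then $a$
and $b$ have locally constant rank. Indeed, both ranks are lower semicontinuous,
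and their sum is the rank of $E_0$.
\end{enumerate}
By (a), a matrix factorisation $(A,B)$ has exact fibres along
$f^{-1}(0)\setminus\{0\}$, and by (b), $M=\Coker(A)$ is a vector bundle there.
We write $\ch(M)\in H^{ev}(L)$ for the Chern character of $M|_L$, and
$\ch^{2i}(M)$ for its component of degree $2i$. For a general module,
\eqref{syz} is a resolution by vector bundles away from $0$, and
\begin{equation}\label{chM}
\ch(M):=\sum_{i<k}(-1)^ir_i\cdot\ch(R)+(-1)^k\ch(M')\,.
\end{equation}

{\bf The Chern character of a difference bundle.}
Let $(X,Y)$ be a finite CW-pair. (We also allow $Y$ to be the complement of a
submanifold, such as $S\setminus L_t$, which is tacitly replaced by the
complement of a thin open tube.) A map $\sigma:E_1\to E_0$ of complex vector
bundles on $X$ that is invertible over $Y$ has a difference class in $K^0(X,Y)$,
and hence a Chern character $\ch(\sigma)\in H^{ev}(X,Y)$.

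Given $E=(a,b)$ and hermitian metrics on $E_0$ and $E_1$, we call $E$
{\em non-degenerate} over $Y$ if $d+d^{\dagger}$ is invertible there, where
$\dagger$ denotes the adjoint. This means that $a+b^{\dagger}:E_1\to E_0$ is
invertible over $Y$, and we put
\[\ch(E):=\ch(a+b^{\dagger})\in H^{ev}(X,Y)\,.\]
If $d^2=0$, then $\Ker(d+d^{\dagger})$ is isomorphic to the homology of the
fibre. So a periodic complex is non-degenerate precisely where its fibres are
exact, whatever the metrics.

We need the following standard properties; see \cite[Part II]{abs} for
difference bundles and their products, and \cite{ah1} for the Chern character.
\begin{enumerate}[\rm(C1)]
\item $\ch(\sigma)$ is natural in $(X,Y)$, additive in direct sums, and invariant
under isomorphisms and under homotopies of $\sigma$ that stay invertible over
$Y$. It vanishes if $\sigma$ is invertible over all of $X$.
\item If $E$ is non-degenerate over $Y$ and $F$ over $Y'$, then $E\otimes F$,
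with the product metric, is non-degenerate over $Y\cup Y'$, and
\[\ch(E\otimes F)=\ch(E)\cup\ch(F)\in H^{ev}(X,Y\cup Y')\,.\]
\item If $Y$ is empty, then $\ch(\sigma)=\ch(E_0)-\ch(E_1)$. Multiplication by
$z-t$ on the trivial line bundle over $\Delta$ has Chern character $\tau_t$.
\end{enumerate}

\section{The linking form and $\theta(M,N)$}

Let $0\le i\le n-1$. As $H^k(\BB,S)=0$ for $k\le 2n+1$, the sequence of the
triple $(\BB,S,S\setminus L_t)$ and excision show that the restriction
\[H^{2i+2}(\BB,S\setminus L_t)\lra H^{2i+2}(W,W\setminus L_t)\]
is bijective. So for $\alpha\in H^{2i}(L)$ there is a unique class
\begin{equation}\label{push}
\alpha_t\in H^{2i+2}(\BB,S\setminus L_t)\qquad\text{with}\qquad
\alpha_t|_W=\alpha\times\tau_t\,.
\end{equation}
Under Lefschetz duality, $\alpha_t$ corresponds to a chain in $\BB$ whose
boundary is the cycle Poincar\'e dual to $\alpha$, pushed from $L$ to $L_t$.
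Cup product is dual to intersection, and the intersection number of two such
chains with disjoint boundaries is the linking number of these boundaries in
$S$. The {\em linking form} is therefore given by
\begin{equation}\label{link}
\lk(\alpha,\beta)=\int\alpha_t\cup\beta_{-t}\,,\qquad
\alpha\in H^{2i}(L),\quad\beta\in H^{2j}(L),\quad i+j=n-1\,,
\end{equation}
for any small $t\neq 0$. The product lies in $H^{2n+2}(\BB,S)$ because $L_t$ and
$L_{-t}$ are disjoint. For $i=j$ this is the form of \cite[Section 5]{bvs}, with
the same sign: the links of complementary complex subspaces have linking number
$+1$. We extend $\lk$ bilinearly to $H^{ev}(L)$, by zero if $i+j\neq n-1$.

\begin{main}[Buchweitz--van Straten]
Let $f\in\C\{x_0,\ldots,x_n\}$ define an isolated singularity, and let $M$ and
$N$ be finitely generated modules over $R=P/(f)$.
\begin{enumerate}[\rm(i)]
\item If the number $n+1$ of variables is odd, then $\theta(M,N)=0$.
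\item If $n+1=2m+2$ is even, then
\[\theta(M,N)=\lk(\ch(M),\ch(N))=\lk(\ch^{2m}(M),\ch^{2m}(N))\,.\]
\end{enumerate}
\end{main}

In the preprint of \cite{bvs} the displayed theorem attaches these parities to
$n$ instead of $n+1$. That is a misprint, as its abstract, its Corollary 4.4 and
the following example, taken from there, show.

\begin{example}\label{node}
Let $f=xy$, $M=P/(x)$ and $N=P/(y)$. From \eqref{res} one finds $\theta(M,N)=1$
and $\theta(M,M)=-1$. The link is the Hopf link. Its two circles have linking
number $1$, and each has linking number $-1$ with its own displacement into
$L_t$.
\end{example}

\section{Interpretation as an Euler characteristic}

A complex $C$ of finite free $P$-modules, periodic or bounded, defines a complex
of trivial vector bundles near $0\in\C^{n+1}$. We call it {\em exact off the
origin} if its fibres at all $x\neq 0$ near $0$ are exact. If a constant matrix
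$h$ contracts the fibre at $x$, then the null-homotopic map $dh+hd$ is
invertible near $x$. So the homology sheaves, which are coherent, are supported
at $0$, and
\[\chi(C):=\length H_{even}(C)-\length H_{odd}(C)\]
is defined.

Let $M$ and $N$ be maximal Cohen-Macaulay modules with matrix factorisations
$(A,B)$ and $(A',B')$. For real $t\neq 0$ we put
\[E^t:=(A,-tB)\,,\qquad F^{-t}:=(A',tB')\,.\]
These are factorisations of $-tf$ and $tf$, so that their tensor product
(cf.\ \cite{yoshino}) is a periodic complex. The following is well known.

\begin{proposition}\label{euler}
The complex $C=E^t\otimes_PF^{-t}$ has exact fibres on $\BB\setminus\{0\}$, and
\[\theta(M,N)=\chi(C)\,.\]
\end{proposition}

\pf We drop the superscripts. By remark (a), $\partial d_E\otimes 1$ is a
null-homotopy for multiplication by $-t\,\partial f$ on $C$. At each point of
$\BB\setminus\{0\}$ some $\partial f$ is non-zero, whence the first claim.

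Place $N$ in even degree, with $d_N=0$. The projection $F\to N=\Coker(A')$
commutes with $d$, and its kernel $G$ has $G_1=F_1$ and $G_0=A'F_1$. As $A'$ is
injective, we can define $h$ to be $(A')^{-1}$ on $G_0$ and zero on $G_1$. Then
$d_Gh+hd_G=1$, and so $\varepsilon\otimes h$ contracts $E\otimes G$. The exact
sequence
\[0\lra E\otimes_PG\lra C\lra E\otimes_PN\lra 0\]
shows that $C$ has the homology of $E\otimes_PN$. The factor $-t$ changes neither
kernels nor images, so by \eqref{res} this homology is $\Tor_{2i}^R(M,N)$ in even
and $\Tor_{2i+1}^R(M,N)$ in odd degree, for any $i\ge 1$. \epf

\section{Interpretation as a topological index}

Let $C$ be a periodic complex of finite free $P$-modules that is exact off the
origin. Choose metrics, and a ball on which $0$ is the only point where the
fibre can fail to be exact. We put
\[\ind(C):=\int\ch(C)\,.\]
By homotopy invariance this depends neither on the metrics nor on the radius.
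Bounded complexes are regarded as periodic ones by reducing degrees modulo $2$.

\begin{theorem}\label{index}
If $C$ is exact off the origin, then $\chi(C)=\ind(C)$.
\end{theorem}

We write $\delta:=\chi-\ind$, which is additive in direct sums. The bounded case
goes back to Atiyah and Hirzebruch \cite{ah2}. We include the usual d\'evissage.

\begin{lemma}\label{bounded}
If a bounded complex $T$ is exact off the origin, then $\delta(T)=0$.
\end{lemma}

\pf The Koszul resolution $K$ of $\C=P/(x_0,\ldots,x_n)$ is the tensor product of
the complexes $x_i:P\to P$. By (C2) and (C3),
$\ch(K)=x_0^*\tau_0\cup\cdots\cup x_n^*\tau_0$ is the orientation class. So
$\ind(K)=1$ and $\delta(K)=0$.

Let $\phi:T\to T'$ be a map of bounded complexes that are exact off the origin.
The cones of $s\phi$, $0\le s\le 1$, have exact fibres wherever $T$ and $T'$ do,
so (C1) gives $\ind(\cone\phi)=\ind(T')+\ind(T[1])$. The cone of the identity is
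exact in every fibre, whence $\ind(T[1])=-\ind(T)$. As $\chi$ obeys the same
rules,
\[\delta(T[1])=-\delta(T)\,,\qquad\delta(\cone\phi)=\delta(T')-\delta(T)\,.\]

We now use induction on the total length of the homology of $T$ and, for fixed
length, on the total rank of $T$. If $T\neq 0$, shift it so that its lowest
non-zero term is $T_0$. If $H_0(T)=0$, then $1:T_0\to T_0$ splits off as a direct
summand. Removing it lowers the rank and changes neither $\delta$ nor the
homology. If $H_0(T)\neq 0$, choose a surjection $H_0(T)\to\C$ and lift it to a
map $\phi:T\to K$, which is possible as $T$ is free and $K$ is a resolution. The
homology of $\cone\phi$ has total length one less than that of $T$. Hence
$\delta(T)=\delta(K)-\delta(\cone\phi)=0$. \epf

\noindent{\bf Proof of the Theorem:}
Write $C=(a,b)$. We first extend $a$ to a bounded complex
\[T:\qquad\cdots\lra T_2\lra T_1\stackrel{a}{\lra}T_0\lra T_{-1}\lra\cdots,
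\qquad T_1=C_1,\quad T_0=C_0\,.\]
On the left we complete $a$ to a finite free resolution of $\Coker(a)$, which
exists because $P$ is regular. On the right we complete the transpose $a^{\vee}$
to a finite free resolution of $\Coker(a^{\vee})$ and dualize. By coherence, both
resolutions are exact as complexes of sheaves near $0$. By remark (b), both
cokernels are free at $x\neq 0$, so the resolutions split there. The first thus
makes the fibre of $T$ at $x$ exact in degrees $\ge 1$, the second in degrees
$\le 0$. So $T$ is exact off the origin.

The differential $d$ of $T\oplus C$ contains the block
\[\begin{pmatrix}a&0\\0&a\end{pmatrix}:\;
T_1\oplus C_1=C_1^{\,2}\lra C_0^{\,2}=T_0\oplus C_0\,,\]
and no other component of $d$ starts in the source or ends in the target of this
block. For $g\in GL_2(\C)$ and $i=0,1$, let $g_i$ be the automorphism of
$T\oplus C$ that acts as $g$ on $C_i^{\,2}$ and as the identity on all other
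terms. Since $g$ commutes with the block, we can put
\[d_g:=g_0\,d=d\,g_1\,.\]
The first expression gives $\Ker(d_g)=\Ker(d)$ and the second gives
$\im(d_g)=\im(d)$, both over $P$ and in every fibre. So $d_g$ is a differential
with the same homology as $d$, exact in the same fibres. As $GL_2(\C)$ is
connected, (C1) shows that $\delta(T\oplus C,d_g)$ does not depend on $g$.

For $g=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ the two copies
of $a$ exchange their targets, and we obtain the {\em bounded} complex
\[T':\qquad\cdots\lra T_2\lra T_1\stackrel{a}{\lra}C_0\stackrel{b}{\lra}C_1
\stackrel{a}{\lra}T_0\lra T_{-1}\lra\cdots.\]
Therefore $\delta(C)=\delta(T')-\delta(T)$, which is zero by the lemma. \epf

\section{The linking formula}

It remains to see where $E^t=(A,-tB)$ degenerates on the sphere.

\begin{proposition}\label{aside}
There are metrics on $E_0$ and $E_1$ over $\BB$ such that, for all small real
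$t$, the factorisation $E^t$ is non-degenerate over $S\setminus L_t$, and
$\ch(E^t)\in H^{ev}(\BB,S\setminus L_t)$ satisfies
\[\ch^0(E^t)=0\,,\qquad\ch^{2i+2}(E^t)=\ch^{2i}(M)_t\quad
\text{for }0\le i\le n-1\,.\]
\end{proposition}

\pf Over $L$, choose a complement $V_0$ to the subbundle $\im(A)=\Ker(B)$ of
$E_0$, and a complement $V_1$ to $\im(B)=\Ker(A)$ in $E_1$. Then
$V_0\cong M|_L$. As $E_0$ and $E_1$ are trivial, pulling back along $W\to L$
extends $V_0$ and $V_1$ to subbundles over $W$. The maps
\[\begin{array}{lll}
V_0\oplus V_1\lra E_0\,,&\quad&(v,w)\mapsto v+Aw\,,\\[2pt]
V_0\oplus V_1\lra E_1\,,&&(v,w)\mapsto Bv+w
\end{array}\]
are isomorphisms over $L$, hence over $W$ once $\Delta$ is shrunk. We use them as
identifications. Since $A(Bv+w)=fv+Aw$ and $B(v+Aw)=Bv+fw$, we have over $W$
\[A=\begin{pmatrix}f&0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\0&f\end{pmatrix}.\]
Give $V_0\oplus V_1$ a metric for which the summands are orthogonal, transfer it
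to $E_0$ and $E_1$, and extend the two metrics from the closed set $W$ to $\BB$.
Then over $W$
\[A-tB^{\dagger}=\begin{pmatrix}f-t&0\\0&1-t\bar f\end{pmatrix}.\]
For small $t$ the second entry has no zeros, and the first vanishes exactly on
$L_t$. On the compact closure of $S\setminus W$ the matrix $A$ is invertible,
hence so is $A-tB^{\dagger}$ for small $t$. Thus $E^t$ is non-degenerate over
$S\setminus L_t$.

By (C1), only the first diagonal entry contributes to $\ch(E^t)|_W$. That entry
is the tensor product of $V_0$ with multiplication by $f-t$ on the trivial line
bundle, so (C2) and (C3) give
\[\ch(E^t)|_W=\ch(M)\times\tau_t\,.\]
The formula for $\ch^{2i+2}(E^t)$ now follows from \eqref{push}. Finally,
$\ch^0(E^t)$ lies in $H^0(\BB,S\setminus L_t)=0$. \epf

\begin{theorem}\label{formula}
For every $n$ and all $R$-modules $M$ and $N$,
\[\theta(M,N)=\lk(\ch(M),\ch(N))=\sum_{i+j=n-1}\lk(\ch^{2i}(M),\ch^{2j}(N))\,.\]
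\end{theorem}

\pf From \eqref{syz} we get $\theta(M,N)=(-1)^k\theta(M',N)$, while
$\theta(R,N)=0$. So $\theta(M,N)$ is the same linear combination of $\theta(R,N)$
and $\theta(M',N)$ as $\ch(M)$ is of $\ch(R)$ and $\ch(M')$ in \eqref{chM}, and
likewise for $N$. It therefore suffices to treat maximal Cohen-Macaulay modules,
$R$ among them.

Apply Proposition \ref{aside} to $M$ with parameter $t$ and to $N$ with parameter
$-t$, for a small $t\neq 0$. Then
\begin{align*}
\theta(M,N)&=\chi(E^t\otimes F^{-t})&&\text{by Proposition \ref{euler},}\\
&=\int\ch(E^t\otimes F^{-t})&&\text{by Theorem \ref{index},}\\
&=\int\ch(E^t)\cup\ch(F^{-t})&&\text{by (C2),}\\
&=\sum_{i+j=n-1}\int\ch^{2i}(M)_t\cup\ch^{2j}(N)_{-t}
&&\text{by Proposition \ref{aside},}\\
&=\sum_{i+j=n-1}\lk(\ch^{2i}(M),\ch^{2j}(N))&&\text{by \eqref{link}.}
\end{align*}
The ball need not be shrunk after $t$ has been chosen, since by Proposition
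\ref{euler} the complex has exact fibres on all of $\BB\setminus\{0\}$. \epf

\noindent{\bf Proof of the Main Theorem:}
We show that the terms with $i\neq j$ in Theorem \ref{formula} vanish. Suppose
$i<j$, the other case being symmetric. Then $0\le 2i\le n-2$, and we use that $L$
is $(n-2)$-connected. If $i>0$, then $H^{2i}(L)=0$. If $i=0$, then
$\ch^0(M)=r\cdot\ch(R)$ for some integer $r$, because $L$ is connected. By
Theorem \ref{formula}, applied to $R$ and $N$, the term in question is then
$r\cdot\theta(R,N)=0$.

If $n$ is even, there is no term with $i=j$, which proves (i). If $n=2m+1$, the
term with $i=j=m$ remains, which proves (ii). \epf

Finally, let us follow the proof in Example \ref{node}, using for simplicity the
standard metric. For $M=P/(x)$ we have $A-tB^{\dagger}=x-t\bar y$. This vanishes
on a real plane on which $f=t|y|^2$, and the disc that the plane cuts out of
$\BB$ bounds the displaced circle. The map
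$(x,y)\mapsto(x-t\bar y,\,x+t\bar y)$ reverses orientation, so the discs for $t$
and $-t$ have intersection number $-1=\theta(M,M)$. For the pair $M,N$ the map
is $(x,y)\mapsto(x-t\bar y,\,y+t\bar x)$, which is close to the identity and
gives $\theta(M,N)=1$.

\end{document}
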